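\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\begin{center}
{\Large\bf THE QUANTUM LIMIT ON MACHIAN EMERGENT TIME}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
I determine, to leading order in $\hbar$, how accurately a time abstracted from change can drive the Schr\"odinger equation in a timeless model universe.
The results concern exact solutions of the energy constraint, and use no heavy--light expansion.
Among solutions following a given classical history, the least mean-square discrepancy between a timefunction and a test clock is $\hbar\Lambda+o(\hbar)$.
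Here $\Lambda$ is half the trace norm of the timefunction's centred unequal-time Poisson bracket.
It vanishes precisely when the timefunction is, to first order about the history, the Jacobi--Barbour--Bertotti time of a Hamilton--Jacobi congruence.
In the absence of conjugate points, that time achieves an error $O(\hbar)$.
Timefunctions of the scale alone, such as those of Anderson's Machian semiclassical scheme, have error at least of order $\hbar^{1/2}$ unless an explicit scale--shape force vanishes.
For Newtonian gravity, only central configurations escape this limit.
For generic potentials, the same limit applies whenever a degree of freedom with nonzero momentum is left out.
\end{abstract}

\section{Introduction}

\subsection{Time from change}

Consider a closed system with kinetic line element $\dd s$, potential $V$ and total energy $E$.
Jacobi's action principle determines its histories without reference to time.
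Duration is recovered afterwards as the Jacobi--Barbour--Bertotti (JBB) time \cite{BB,B94},
\begin{equation}\label{JBB}
t^{\rm JBB}=\int \frac{\dd s}{\sqrt{2(E-V)}} .
\end{equation}
This realizes Mach's view that time is an abstraction from change.
There are three positions on which changes are needed.
Rovelli allows any change \cite{Rovelli}, and Barbour requires all change \cite{Barbour}.
Anderson keeps those changes that matter at the accuracy sought \cite{AWhat}.
Along one classical history these are hard to tell apart, since any monotonic variable can be calibrated against (\ref{JBB}).
I show that quantum theory separates them.

\subsection{Relational Particle Mechanics (RPM)}

In scaled RPM \cite{BB,FileR}, particle configurations are taken modulo translations and rotations.
The reduced configuration space is a cone,
\begin{equation}\label{cone}
\dd s^2=\dd\rho^2+\rho^2\dd s^2_{\rm shape},
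\end{equation}
where $\rho^2$ is the moment of inertia. I denote shapes by $l$.
The energy constraint is $H:=\frac12|p|^2+V=E$, and I quantize $H$ as
\[
\widehat H=-\tfrac12\hbar^2\triangle+V+\hbar^2c .
\]
The smooth real function $c$ allows for the choice of operator ordering.
Unless the scale is mentioned, what follows holds on any Riemannian configuration space of dimension $n\ge2$.

\subsection{The Semiclassical Approach and its accuracy}

The Semiclassical Approach \cite{LR,Banks,HH} makes Born--Oppenheimer and WKB ans\"atze.
A heavy variable then supplies the time in a Schr\"odinger equation for the light ones.
Anderson \cite{A13} gave a Machian version for RPM, with the scale heavy and the shape light.
His time is an integral over the scale, corrected perturbatively by expectation values in the light state.
Some of the $O(\hbar)$ corrections are imaginary.
For a given state, the outcome is a function of $\rho$ alone.
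The scheme assumes that scale dominates shape, and it comes with no error bound.

Related work has treated back-reaction and the unitarity of the corrected evolution \cite{BFV,KW,CK}.
There are derivations of time dependence from stationary states \cite{BR,GR}, and error estimates for mean-field dynamics obtained in this way \cite{Sz}.
Brout and Parentani \cite{BP} read time from atomic transitions and identify it with an energy derivative of the Hamilton--Jacobi action.
Most recently, Rosati and Cacciatori \cite{RC} and Yokokura \cite{Yo} have given criteria, based on energy fluctuations, for a semiclassical clock to be sharp.
These works fix the clock or the form of the state.
To my knowledge, the best accuracy available when both are free has not been found.

\subsection{A test clock, and the main results}

Place in the universe an atomic clock with finitely many levels and Hamiltonian $\hbar K$, where $K$ is a fixed Hermitian matrix.
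The wavefunction becomes vector-valued, and satisfies
\begin{equation}\label{WDW}
(\widehat H-E+\hbar K)\Psi=0 .
\end{equation}
A \emph{timefunction} is a smooth real function $\tau$ on configuration space.
It would be a perfect emergent time if $\Psi=\psi\,e^{-iK\tau}\chi$, with $\psi$ scalar and $\chi$ a constant unit vector.
The clock would then obey Schr\"odinger's equation in $\tau$ exactly.

Fix $\chi$, set $\Pi=1-|\chi\rangle\langle\chi|$, and assume that the frequency spread $\Delta K=|\Pi K\chi|$ is nonzero.
For a weight $w\ge0$ selecting a region of configuration space, define the \emph{error} $\eps(\tau,\Psi)\geq0$ by
\begin{equation}\label{error}
(\Delta K)^2\eps^2=\min_\psi\int w\,|\Psi-\psi e^{-iK\tau}\chi|^2=\int w\,|\Pi e^{iK\tau}\Psi|^2 .
\end{equation}
If $\Psi=\psi e^{-iK(\tau+\delta\tau)}\chi$ with $\delta\tau$ small, then $\eps^2\approx\int w|\psi|^2\delta\tau^2$.
So $\eps$ is the root-mean-square discrepancy between $\tau$ and the clock's reading.
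The results are as follows.

\smallskip\noindent
1) The least $\eps^2$ over solutions following a history $\gamma$ is $\hbar\Lambda(\gamma,\tau)+o(\hbar)$, for an explicit classical invariant $\Lambda$ (Theorem \ref{T:limit}).
The lower bound makes no WKB assumption.

\smallskip\noindent
2) $\Lambda=0$ characterizes JBB time (Theorem \ref{T:JBB}).
Without conjugate points, JBB time reaches $\eps=O(\hbar)$ (Theorem \ref{T:hbar}).

\smallskip\noindent
3) For calibrated functions of the scale, $\Lambda=0$ exactly when the shape gradient of $\partial_\rho(\rho^2V)$ vanishes along $\gamma$ (Theorem \ref{T:scale}).
Otherwise no $O(\hbar)$ correction can bring the error below order $\hbar^{1/2}$.

\smallskip\noindent
4) For generic potentials, $\Lambda=0$ requires all change (Theorem \ref{T:all}).

\smallskip
Several ingredients are old.
The unequal-time bracket is that of Peierls \cite{Peierls}.
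The uncertainty inequality I use is essentially Robertson's \cite{Robertson}, and its constant is the positive trace of Melin \cite{Melin}.
That unequal-time commutators cause a standard quantum limit is familiar from measurement theory \cite{BVT,TC}.
Other limits on clocks appear in \cite{SW,CR}.
Theorem \ref{T:hbar} is the usual WKB argument \cite{LR,Banks,BP}, applied to all variables and supplied with an error bound.
The new results are Theorems \ref{T:JBB}--\ref{T:limit}.

\subsection{Outline}

Sec 2 defines $\Lambda$ and finds when it vanishes.
Sec 3 proves that $\Lambda$ is the quantum limit.
Appendix A lists the semiclassical calculus used, and Appendix B gives the minisuperspace counterpart.

\section{Machian Classical Scheme}

\subsection{Histories, windows and calibration}\label{S:setup}

Let $\Omega$ be an open region of configuration space with compact closure, near which the metric and $V$ are smooth.
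Collisions are thus excluded from $\overline\Omega$.
Let $\Phi_t$ be the flow of $H$, whose parameter is JBB time.
A \emph{history} is an orbit segment $\gamma(t)=(q(t),p(t))$ of energy $E$.
I assume that $q$ is an embedded arc, so $\dot q\ne0$, that it passes through $\Omega$ once, and that its ends lie outside $\overline\Omega$.

The weight $w$ is smooth and compactly supported in $\Omega$, and the region $\{w>0\}$ has smooth boundary.
The arc meets $\supp w$ in one segment, entering and leaving transversally.
Write $w(t)=w(q(t))$.
The \emph{window} is the open interval $J=\{t:w(t)>0\}$.
Normalize so that $0\in J$ and $\int_Jw\,\dd t=1$.

Call $\tau$ \emph{calibrated} if $\tau(q(t))-t$ is constant on $J$.

\subsection{The invariant $\Lambda$}

Let $Y=(\delta q,\delta p)$ denote a Jacobi field, i.e.\ a solution of the equations of motion linearized about $\gamma$.
The form $\omega(Y,Y')=\delta q\cdot\delta p'-\delta p\cdot\delta q'$ is conserved.
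It makes
\[
\cJ=\{Y:\delta H=0\}/\mathbb{R}\dot\gamma
\]
a symplectic space of dimension $2n-2$.
For calibrated $\tau$ and $t\in J$, put
\begin{equation}\label{eta}
\eta_t(Y)=\dd\tau(\delta q(t))-\int_J w(s)\,\dd\tau(\delta q(s))\,\dd s .
\end{equation}
This is the error of $\tau$ on a neighbouring history, after the best choice of time origin on that history.
Calibration gives $\eta_t(\dot\gamma)=0$.
So $\eta_t$ is a linear function on $\cJ$, and brackets of the $\eta_t$ are the same whether computed on $\cJ$ or on the space of all Jacobi fields.
Define
\begin{equation}\label{Lambda}
B(s,t)=\{\eta_s,\eta_t\},\qquad \Lambda(\gamma,\tau)=\tfrac12\|B\|_1 .
\end{equation}
Here $\|B\|_1$ is the trace norm of the finite-rank operator on $L^2(J,w\,\dd t)$ with kernel $B$.
The kernel is the Peierls bracket $\{\tau\circ\Phi_s,\tau\circ\Phi_t\}$ at $\gamma(0)$, with its mean in each argument removed.
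If $\tau$ is not calibrated, set $\Lambda=\infty$.

\begin{lemma}\label{L:W}
For calibrated $\tau$, let $\fq(Y)=\int_Jw\,\eta_t(Y)^2\dd t$.
Then $\Lambda$ is a continuous function of the quadratic form $\fq$.
For every $\kappa>0$, the space $\cJ$ has a symplectic basis $(e_j,f_j)$ with
\[
\tfrac12\sum_{j=1}^{n-1}\big(\fq(e_j)+\fq(f_j)\big)\le\Lambda+\kappa .
\]
\end{lemma}

\begin{proof}
View $\eta$ as a map $\cJ\to L^2(J,w\,\dd t)$, and let $\mathbb J$ be the Poisson matrix of $\cJ$.
Then $B=\eta\mathbb J\eta^T$ and $\fq=\eta^T\eta$, so $B$ and $\mathbb J\fq$ have the same nonzero eigenvalues.
As $B$ is real and antisymmetric, $\Lambda$ is half the sum of their moduli. This is continuous in $\fq$.

For positive definite $\fq'$, Williamson's theorem \cite{Williamson} gives a symplectic basis with $\fq'(e_j)=\fq'(f_j)=d_j$, where $\pm id_j$ are the eigenvalues of $\mathbb J\fq'$.
Apply this to a positive definite $\fq'\ge\fq$ close to $\fq$.
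\end{proof}

\subsection{$\Lambda=0$ singles out JBB time}

\begin{theorem}\label{T:JBB}
A calibrated $\tau$ has $\Lambda=0$ if and only if there is an $n$-dimensional space $L$ of Jacobi fields, with $\delta H=0$ and $\omega|_L=0$, such that $\dd\tau(\delta q(t))$ is constant on $J$ for each $Y\in L$.
\end{theorem}

\begin{proof}
$\Lambda=0$ means that the $\eta_t$ Poisson-commute.
Equivalently, their common kernel in $\cJ$ is coisotropic, i.e.\ it contains a Lagrangian subspace of $\cJ$.
The spaces $L$ in the statement are exactly the preimages of such subspaces.
\end{proof}

Such an $L$ is the linearization about $\gamma$ of a Hamilton--Jacobi congruence of energy $E$, possibly with caustics.
The condition says that, to first order about $\gamma$, $\tau$ measures the time (\ref{JBB}) along every member of the congruence.

\subsection{Timefunctions of the scale}

Now take the metric (\ref{cone}) and $\tau=\tau(\rho)$.
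Calibration requires $\dot\rho\neq0$ on $\overline J$, and it fixes $\tau$ on the window:
\begin{equation}\label{scaletime}
\tau(\rho)=\pm\int\frac{\dd\rho}{\sqrt{2(E-V)-|p_l|^2/\rho^2}} ,
\end{equation}
with the shape variables evaluated on $\gamma$.
This is the classical time of \cite{A13}, with all shape corrections summed.
Put
\[
G=\partial_\rho(\rho^2V),
\]
and let $\dd_l$ be the differential in the shape variables.

\begin{theorem}\label{T:scale}
The time (\ref{scaletime}) has $\Lambda=0$ if and only if $\dd_lG=0$ at every point of $q(J)$.
For a window of small length $T$, on which $w\,\dd t$ has central moments $m_j$,
\begin{equation}\label{short}
\Lambda=\tfrac12\sqrt{m_2m_4-m_2^3-m_3^2}\;\frac{|\dd_lG(\dot l)|}{\rho^2|\dot\rho|^3}+O(T^4).
\end{equation}
As the weight approaches a uniform one, the prefactor approaches $T^3/(24\sqrt{15})$.
\end{theorem}

\begin{proof}
Near $\gamma$, use $(\rho,l,p_l)$ as coordinates on the energy surface.
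With $F=|p_l|^2+2\rho^2V$, we have $H=\frac12p_\rho^2+F/(2\rho^2)$. Hence
\begin{equation}\label{FG}
\dot\rho^2=2E-\frac F{\rho^2},\qquad \frac{\dot F}{\dot\rho}=2G,\qquad
\frac{\dot G}{\dot\rho}=\partial_\rho G+\frac{\langle p_l,\dd_lG\rangle}{\rho^2\dot\rho}.
\end{equation}
For a function $f(\rho,l,p_l)$, let $\hat\delta f=\delta f-(\dot f/\dot\rho)\delta\rho$ be its variation at fixed scale.
At each $t$ this is a linear function on $\cJ$.
The surface $\{\rho=\text{const},\,H=E\}$ is a Poincar\'e section with canonical coordinates $(l,p_l)$.
So at equal times $\{\hat\delta f,\hat\delta f'\}$ is the shape bracket $\{f,f'\}_l$.
Variation at fixed $\rho$ commutes with $\dd/\dd\rho$, so $\frac{\dd}{\dd t}\hat\delta f=\dot\rho\,\hat\delta(\dot f/\dot\rho)$.

Since $\dd\tau(\delta q)=\delta\rho/\dot\rho$, we obtain
\begin{equation}\label{etadot}
\dot\eta_t=\frac{\hat\delta\dot\rho}{\dot\rho}=-\frac{\hat\delta F}{2\rho^2\dot\rho^2},
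\qquad \frac{\dd}{\dd t}\hat\delta F=2\dot\rho\,\hat\delta G .
\end{equation}
If $\dd_lG=0$ on $q(J)$, then $\hat\delta F$ is independent of $t$.
Each $\eta_t$ is a multiple of it, and $\Lambda=0$.

Conversely, suppose $\Lambda=0$.
The span of the $\eta_t$ is then Poisson-commutative, and it contains their $t$-derivatives.
By (\ref{etadot}) it contains $\hat\delta F$, $\hat\delta G$ and $\hat\delta(\dot G/\dot\rho)$ at each $t\in J$.
Therefore
\[
0=\{F,G\}_l=-2\langle p_l,\dd_lG\rangle,\qquad
0=\{G,\dot G/\dot\rho\}_l=\frac{|\dd_lG|^2}{\rho^2\dot\rho}+\langle p_l,\dd_lG\rangle\Big\{G,\frac1{\rho^2\dot\rho}\Big\}_l .
\]
Together these give $\dd_lG=0$.

For (\ref{short}), expand about the mean time $\bar t$:
\[
\eta_t=g_1\dot\eta+g_2\ddot\eta+O(T^3),\qquad g_1=t-\bar t,\quad g_2=\tfrac12\big((t-\bar t)^2-m_2\big).
\]
Then $B=\{\dot\eta,\ddot\eta\}(g_1\otimes g_2-g_2\otimes g_1)+O(T^4)$.
The remainder has bounded rank, so its trace norm is also $O(T^4)$.
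From (\ref{etadot}) and $p_l=\rho^2\dot l$,
\[
\{\dot\eta,\ddot\eta\}=-\frac{\dd_lG(\dot l)}{\rho^2\dot\rho^3}.
\]
Half the trace norm of $g_1\otimes g_2-g_2\otimes g_1$ is the square root of the Gram determinant of $g_1,g_2$.
That determinant is $\frac14(m_2m_4-m_2^3-m_3^2)$.
A uniform weight has $m_2=T^2/12$, $m_3=0$ and $m_4=T^4/80$.
\end{proof}

\subsection{Concrete RPM examples}\label{S:ex}

The short-window formulae below are for a uniform weight.

\smallskip\noindent
Example 1) The scale has $\Lambda=0$ at every state of motion exactly when, locally, $V=V_1(\rho)+V_2(l)/\rho^2$.

\smallskip\noindent
Example 2) For Newtonian gravity, $V=-U(l)/\rho$ and $G=-U$.
So $\Lambda=0$ exactly when the shape is a critical point of $U$, i.e.\ a central configuration, throughout the window.
In general
\[
\Lambda=\frac{T^3}{24\sqrt{15}}\,\frac{|\dot U|}{\rho^2|\dot\rho|^3}+O(T^4).
\]
Up to normalization, $U$ is the shape complexity of \cite{BKM}.

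\smallskip\noindent
Example 3) The 3-stop metroland oscillator of \cite{A13} consists of three particles on a line, with $V=\rho^2(\alpha+\beta\cos2l)$.
Here $\Lambda>0$ unless $\beta=0$ or the motion is along a principal axis, and
\[
\Lambda=\frac{T^3}{3\sqrt{15}}\,\frac{\rho\,|\beta\,\dot l\sin2l|}{|\dot\rho|^3}+O(T^4).
\]

\subsection{All change is generically needed}

Let $\mathcal Z$ be any vector space of smooth vector fields along the arc, of finite dimension $r$.
Say that $\tau$ \emph{ignores} $Z\in\mathcal Z$ if $\dd\tau(Z)=0$ on $q(J)$.
For example, $Z=\partial/\partial Q^A$ is ignored if $\tau$ does not depend on the coordinate $Q^A$.
In that case $Z\cdot\dot q$ is the momentum $p_A$.

Near the arc, let $d$ be the distance from it and $t$ the parameter of the nearest point.
Let $V_\lambda$ be a smooth potential equal to $V+\frac12\lambda(t)d^2$ there.
Take $\lambda$ to be a polynomial of degree at most $k=n(n+3)/2+r$.
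Then $\gamma$ is a history for every $V_\lambda$, with the same JBB time.

\begin{theorem}\label{T:all}
For Lebesgue-almost every $\lambda$, the following holds for the potential $V_\lambda$.
If $\tau$ ignores some $Z\in\mathcal Z$ with $Z\cdot\dot q\not\equiv0$ on $J$, then $\Lambda(\gamma,\tau)>0$.
\end{theorem}

\begin{proof}
In a parallel orthonormal frame, the Jacobi equation is $\delta\ddot q+(R+\lambda P_\perp)\delta q=0$.
Here $R(t)$ is symmetric and independent of $\lambda$, and $P_\perp$ projects orthogonally to $\dot q$.

Suppose that $\tau$ ignores such a $Z$ and has $\Lambda=0$.
Take $L$ from Theorem \ref{T:JBB}.
The times at which $Y\mapsto\delta q(t)$ is not invertible on $L$ are isolated.
Indeed, $\omega|_L=0$ implies that $\delta\dot q$ maps the kernel of this map onto the orthogonal complement of its range.
So there is a rational $t_0\in J$ at which the map is invertible and $Z\cdot\dot q\ne0$.

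Near $t_0$ we have $\delta\dot q=\sA\,\delta q$ on $L$, with $\sA$ symmetric.
Let $\xi=\nabla\tau$ along the arc.
Since $\xi\cdot\delta q$ is constant,
\[
\dot\sA=-\sA^2-R-\lambda P_\perp,\qquad\dot\xi=-\sA\xi,\qquad\text{so}\qquad\ddot\xi=(2\sA^2+R+\lambda P_\perp)\xi .
\]
Differentiating $Z\cdot\xi\equiv0$ a total of $j+2$ times at $t_0$ gives
\begin{equation}\label{jet}
0=\lambda^{(j)}(t_0)\;Z\cdot P_\perp\xi+N_j .
\end{equation}
Here $N_j$ is a polynomial in $\sA(t_0)$, $\xi(t_0)$, $Z\in\mathcal Z$ and the $\lambda^{(i)}(t_0)$ with $i<j$.
From $Z\cdot\xi=0$ and $\xi\cdot\dot q=1$ we get $Z\cdot P_\perp\xi=-Z\cdot\dot q/|\dot q|^2\ne0$.

Thus (\ref{jet}), for $j=0,\dots,k$, determines $\lambda$ as a smooth function of $(\sA(t_0),\xi(t_0),Z)$ on the open set where $Z\cdot P_\perp\xi\neq0$.
These are $k$ parameters, while $\lambda$ has $k+1$ coefficients.
So $\lambda$ lies in a null set depending only on $t_0$.
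The union of these sets over rational $t_0$ is null.
\end{proof}

\section{Semiclassical Limit of Exact Solutions}

\subsection{The quantum limit}

Consider solutions $\Psi_\hbar$ of (\ref{WDW}) in $\Omega$, bounded in $L^2(\Omega)$ as $\hbar\to0$.
Along a subsequence they have a semiclassical measure $\mu$, which is the limiting phase space distribution (Appendix A).
Say that the family \emph{contains} $\gamma$ if $\gamma(0)\in\supp\mu$.
This allows arbitrary superpositions, including of expanding and contracting branches.
Say that it \emph{follows} $\gamma$ if $\mu$ is the measure $\dd t$ on $\gamma$.

The timefunction may depend on $\hbar$ and on the state.
I assume only that $\tau_\hbar\to\tau$ with all derivatives, locally uniformly in $\Omega$.
This covers expansions $\tau+\hbar\tau_1+\dots$ with smooth coefficients.

Call $\Omega$ \emph{non-trapping} if no orbit of energy $E$ stays over $\overline\Omega$ for all time.
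Sufficiently thin tubes about the arc are non-trapping, since a limit of trapped orbits would have to stay on the arc with speed bounded below.
For Newtonian gravity with $E\ge0$, every $\Omega$ is non-trapping, since $\dd^2(\rho^2)/\dd t^2=4E-2V>0$.

\begin{theorem}\label{T:limit}
Write $\eps=\eps(\tau_\hbar,\Psi_\hbar)$ and $\Lambda=\Lambda(\gamma,\tau)$.

\smallskip\noindent
{\rm i)} If the family follows $\gamma$, then $\liminf\eps^2/\hbar\ge\Lambda$.

\smallskip\noindent
{\rm ii)} If it contains $\gamma$ and $\Lambda>0$, then $\liminf\eps^2/\hbar>0$.
If it contains $\gamma$ and $\tau$ is not calibrated, then $\liminf\eps>0$.

\smallskip\noindent
{\rm iii)} If $\Omega$ is non-trapping and $\tau$ is calibrated, some family of exact solutions follows $\gamma$ and has $\eps(\tau,\Psi_\hbar)^2/\hbar\to\Lambda$.
\end{theorem}

\noindent
Note 1) The limit does not depend on $K$ or $\chi$.

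\smallskip\noindent
Note 2) Changing $\tau_\hbar$ by $O(\hbar)$ changes $\eps$ by $O(\hbar)$.
This remains true for a complex change, using the first form of (\ref{error}).
So imaginary corrections like those of \cite{A13} do not affect the limit.

\smallskip\noindent
Note 3) This is not the wave-packet spreading of Salecker and Wigner \cite{SW}.
For free motion with $\tau$ linear in one coordinate, the Peierls bracket is proportional to $t-s$, so $B=0$.

\subsection{Proof of the lower bounds i) and ii)}\label{S:lower}

Fix a compact interval $J_1\subset J$ containing $0$ in its interior.
Put $m=\int_{J_1}w\,\dd t$, and let $\dd\nu=m^{-1}w\,\dd t$ on $J_1$.
Define $B_\nu$ and $\Lambda_\nu$ by (\ref{eta}) and (\ref{Lambda}), with $\nu$ in place of $w\,\dd t$.
By Lemma \ref{L:W}, $\Lambda_\nu\to\Lambda$ as $J_1$ exhausts $J$, when $\tau$ is calibrated.

Let $\delta>0$ be small.
Constants $C$ are independent of $\delta$ and $\hbar$.
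The symbols $O$ and $o$ refer to $\hbar\to0$ at fixed $\delta$, uniformly on $J_1$.

The argument is local near $\gamma$.
So cut off $\Psi$ and $\tau_\hbar$ outside a neighbourhood of $\supp w$, and regard them as defined on a closed manifold.
Replace $\widehat H-E$ by a self-adjoint operator with compactly supported symbol that agrees with it microlocally near $\gamma(\overline J)$.
Let $\mathcal U(t)=\exp(-it(\widehat H-E)/\hbar)$.

\medskip\noindent
{\bf Step 1: localization.}
Take flow-box coordinates $(s,\varsigma)$ centred at $z_0=\gamma(0)$, with $s$ the flow parameter.
Choose a real symbol $a=a_1(s)a_2(\varsigma)$ supported within $\delta$ of $z_0$, such that
\[
a_1(0)\ne0,\qquad\int a_1^2\,\dd s=1,\qquad 0\le a_2\le1=a_2(0).
\]
The operator $\hat a_t=\mathcal U(t)\Op(a)\mathcal U(-t)$ has principal symbol $a\circ\Phi_{-t}$.
Since the arc is embedded, an orbit crosses $\supp a$ at most once in the time considered, and the crossing lasts at most $C\delta$.
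As $w(t)$ is bounded below on $J_1$,
\begin{equation}\label{fw}
\int a^2\circ\Phi_{-t}\,\dd\nu(t)\le(m^{-1}+C\delta)\,w .
\end{equation}
Put $u=\Pi e^{iK\tau_\hbar}\Psi$, so that $\|\sqrt w\,u\|=\Delta K\,\eps$.
The operator $\hat a_t$ is microlocalized where $w$ is bounded below.
So, up to $O(\hbar^\infty)$, $\hat a_tu$ is obtained by applying to $\sqrt w\,u$ an operator with principal symbol $w^{-1/2}\,a\circ\Phi_{-t}$.
The norm bound of Appendix A and (\ref{fw}) now give
\begin{equation}\label{step1}
\int\|\hat a_tu\|^2\dd\nu\le(m^{-1}+C\delta)(\Delta K)^2\eps^2+O(\hbar^\infty).
\end{equation}

\medskip\noindent
{\bf Step 2: transport.}
By the constraint,
\[
\frac{\dd}{\dd t}\big[e^{iKt}\mathcal U(-t)\hat a_t\Psi\big]=\frac i\hbar e^{iKt}\mathcal U(-t)\hat a_t(\widehat H-E+\hbar K)\Psi=O(\hbar^\infty).
\]
Hence $\hat a_t\Psi=\mathcal U(t)e^{-iKt}\Op(a)\Psi+O(\hbar^\infty)$.
Commute $\hat a_t$ through $e^{iK\tau_\hbar}$, at a cost $O(\hbar)$, and apply Egorov's theorem.
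With $x_t=\tau_\hbar\circ\Phi_t-t$, this gives
\begin{equation}\label{step2}
\|\hat a_tu\|=\|\Pi\,\Op(a\,e^{iKx_t})\Psi\|+O(\hbar).
\end{equation}

\medskip\noindent
{\bf Step 3: calibration is necessary.}
Suppose that $\eps\to0$ along a subsequence.
Pass to a further subsequence with a matrix-valued semiclassical measure $\mathsf M(z)\dd\mu$, where $\operatorname{tr}\mathsf M=1$.
In this step $x_t$ stands for its limit $\tau\circ\Phi_t-t$.

By (\ref{step1}) and (\ref{step2}), for $\mu$-almost every $z$ with $a(z)\neq0$ we have $\Pi e^{iKx_t(z)}\mathsf M(z)=0$ for all $t\in J_1$.
So $e^{iK(x_t(z)-x_s(z))}\chi$ is parallel to $\chi$ for all $s,t\in J_1$.
If $x_t(z)$ varied with $t$, then $e^{iK\sigma}\chi$ would be parallel to $\chi$ for an interval of $\sigma$.
This would make $\chi$ an eigenvector of $K$, contrary to $\Delta K\ne0$.

Since $z_0\in\supp\mu$, we may let $z\to z_0$ and conclude that $x_t(z_0)$ is constant on $J_1$.
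As $J_1$ is arbitrary, $\tau$ is calibrated.
This settles the uncalibrated case, and I assume calibration from now on.

\medskip\noindent
{\bf Step 4: linearization.}
Put $\bar x=\int x_t\,\dd\nu$ and $y_t=x_t-\bar x$.
Take a cutoff $0\le b\le1$, equal to $1$ near $\supp a$ and supported within $2\delta$ of $z_0$.
Let $\hat y_t=\Op(by_t)$.
Then $\int\hat y_t\,\dd\nu=0$.
Calibration gives $y_t(z_0)\to0$, so $\|\hat y_t\|\le C\delta$ for small $\hbar$.
Decompose
\[
v:=\Op(a\,e^{iK\bar x})\Psi=\psi\chi+\zeta,\qquad\zeta=\Pi v .
\]
Here $\|\psi\|^2+\|\zeta\|^2\to\int a^2\dd\mu$.

Write $e^{iKy}=1+iKy+g(y)y$, with $g$ smooth and $g(0)=0$.
The product rule gives
\[
\Op(ae^{iKx_t})\Psi=v+iK\hat y_tv+\Op(b\,g(y_t))\,\hat y_tv+O(\hbar),
\]
and $\|\Op(b\,g(y_t))\|\le C\delta$.
Applying $\Pi$,
\[
\Pi\,\Op(ae^{iKx_t})\Psi=\zeta+i(\hat y_t\psi)\,\Pi K\chi+r_t,\qquad
\|r_t\|\le C\delta\big(\|\zeta\|+\|\hat y_t\psi\|\big)+O(\hbar).
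\]
The first two terms are orthogonal in $L^2(\nu)$, because $\int\hat y_t\,\dd\nu=0$.
Together with (\ref{step2}), this yields
\begin{equation}\label{step4}
\int\|\hat a_tu\|^2\dd\nu\ge(1-C\delta)\Big(\|\zeta\|^2+(\Delta K)^2\int\|\hat y_t\psi\|^2\dd\nu\Big)-O(\hbar^2).
\end{equation}

\medskip\noindent
{\bf Step 5: the uncertainty inequality.}
The kernel $\Gamma(s,t)=\langle\hat y_s\psi,\hat y_t\psi\rangle$ defines a positive operator on $L^2(\nu)$, with trace $\int\|\hat y_t\psi\|^2\dd\nu$.
Its complex conjugate $\overline\Gamma$ is also positive and has the same trace.
Hence $2\operatorname{Tr}\Gamma\ge\|\Gamma-\overline\Gamma\|_1$.
The difference has kernel
\[
\langle\psi,[\hat y_s,\hat y_t]\psi\rangle=i\hbar\big(B_\nu(s,t)\|\psi\|^2+\mathcal E(s,t)\big),\qquad|\mathcal E|\le C\delta\|\psi\|^2+o(1).
\]
This holds because $\psi$ is microlocalized on $\supp a$, where $|\{y_s,y_t\}-B_\nu(s,t)|\le C\delta+o(1)$.

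Choose a partial isometry $X$ of rank at most $2n$ with $\operatorname{Tr}(XB_\nu)=\|B_\nu\|_1$.
The Cauchy--Schwarz inequality for Hilbert--Schmidt operators gives $|\operatorname{Tr}(X\mathcal E)|\le\sqrt{2n}\sup|\mathcal E|$.
Testing $\Gamma-\overline\Gamma$ against $X$, we find
\begin{equation}\label{step5}
\int\|\hat y_t\psi\|^2\dd\nu\ge\hbar(\Lambda_\nu-C\delta)\|\psi\|^2-o(\hbar).
\end{equation}
For small $\hbar$ we also have $\|\zeta\|^2\ge\hbar(\Delta K)^2\Lambda_\nu\|\zeta\|^2$.
Combining this with (\ref{step1}), (\ref{step4}) and (\ref{step5}),
\[
\liminf\frac{\eps^2}\hbar\ge m(1-C\delta)(\Lambda_\nu-C\delta)\int a^2\dd\mu .
\]
If the family contains $\gamma$, the last integral is positive.
Taking $J_1$ large and then $\delta$ small proves ii).
If the family follows $\gamma$, the integral equals $1$.
Letting $\delta\to0$ and then $J_1\uparrow J$ proves i). \qed

\subsection{From approximate to exact solutions}

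The following is a standard non-trapping argument (cf.\ \cite{Burq}).

\begin{lemma}\label{L:solve}
Let $\Omega$ be non-trapping and $\hbar$ small.
If $(\widehat H-E+\hbar K)\Psi^0=O(\hbar^2)$ in $L^2(\Omega)$, then (\ref{WDW}) has a solution $\Psi=\Psi^0+O(\hbar)$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $P=\widehat H-E+\hbar K$.
I claim that $\|g\|\le C\hbar^{-1}\|Pg\|$ for all $g\in C_c^\infty(\Omega)$.
If not, there is a sequence with $\hbar\to0$, $\|g_\hbar\|=1$ and $Pg_\hbar=o(\hbar)$.
Integration by parts bounds $\hbar\|\nabla g_\hbar\|$, so no mass escapes to infinite momentum.
A semiclassical measure of the sequence is therefore a flow-invariant probability measure on $\{H=E\}$ over $\overline\Omega$.
Any orbit in its support is trapped, which is a contradiction.

By the claim and the Hahn--Banach theorem, $Pv=f$ has a solution with $\|v\|\le C\hbar^{-1}\|f\|$ for each $f\in L^2(\Omega)$.
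Take $f=-P\Psi^0$ and $\Psi=\Psi^0+v$.
\end{proof}

I shall apply this to states $\Psi^0=\psi e^{-iK\theta}\chi$, with $\psi=\alpha e^{iS/\hbar}$ and $\alpha,S,\theta$ smooth.
Direct differentiation gives
\begin{equation}\label{resid}
(\widehat H-E+\hbar K)\Psi^0=\Big[(\widehat H-E)\psi+\hbar\,(1-\nabla S\cdot\nabla\theta)\,\psi K+\hbar^2\mathcal R\,e^{iS/\hbar}\Big]e^{-iK\theta}\chi ,
\end{equation}
where $\mathcal R$ is linear in $\alpha$ and $\nabla\alpha$, with smooth coefficients.

\subsection{Proof of iii): the limit is attained}

Take a basis from Lemma \ref{L:W}, with $\omega(e_j,f_k)=\delta_{jk}$.
Represent $e_j+if_j$ by complex Jacobi fields $Y_j$, and let $L$ be the complex span of $\dot\gamma$ and the $Y_j$.
Then $\omega|_L=0$.
The conserved Hermitian form $\frac i2\omega(Y,\overline{Y'})$ on $L$ has kernel $\mathbb C\dot\gamma$, and the $Y_j$ are orthonormal for it.

If $Y\in L$ has $\delta q(t)=0$, this form vanishes on $Y$.
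Then $Y$ is a multiple of $\dot\gamma$, and so is zero.
Thus $Y\mapsto\delta q(t)$ is invertible on $L$ for all $t$.
We may write $\delta p=\sA(t)\delta q$, with $\sA$ symmetric.
The Hermitian form then equals $\delta q\cdot(\operatorname{Im}\sA)\,\overline{\delta q'}$.

The Gaussian beam construction \cite{Ralston,LRRT} applies to any such $L$.
It provides a smooth phase $S$ near the arc, with $\dd S=p$ and $\partial^2S=\sA$ on it.
The phase is real on the arc and satisfies $\operatorname{Im}S\ge c_0d^2$ for some $c_0>0$, where $d$ is the distance from the arc.
The construction also provides a smooth amplitude $\alpha$, polynomial in $\hbar$, supported near the arc and with leading term nonzero on it, such that
\[
\psi=\hbar^{-(n-1)/4}\alpha\,e^{iS/\hbar}\qquad\text{satisfies}\qquad(\widehat H-E)\psi=O(\hbar^2)\ \text{ in }L^2(\Omega).
\]
The semiclassical measure of $\psi$ is carried by $\gamma$ and is flow-invariant.
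So we can normalize it to be $\dd t$.
Note that $\|d^{\,j}\psi\|=O(\hbar^{j/2})$.

Next choose a smooth complex function $\theta$ near the arc, with $\theta(q(t))=t+\tau(q(0))$ and
\[
\dd\theta(\delta q(t))=\int_Jw(s)\,\dd\tau(\delta q(s))\,\dd s\qquad\text{for all }Y\in L .
\]
These conditions are compatible, because the right side equals $1$ for $Y=\dot\gamma$.
On the arc, $\nabla S\cdot\nabla\theta=1$.
The derivative of $\nabla S\cdot\nabla\theta$ in the direction $\delta q(t)$ is $\frac{\dd}{\dd t}\dd\theta(\delta q(t))=0$.
Hence $1-\nabla S\cdot\nabla\theta=O(d^2)$, and (\ref{resid}) is $O(\hbar^2)$ in $L^2$.
Lemma \ref{L:solve} gives exact solutions $\Psi=\psi e^{-iK\theta}\chi+O(\hbar)$, and these follow $\gamma$.

On $\supp w$ we have $\tau-\theta=O(d)$.
So $\Pi e^{iK(\tau-\theta)}\chi=i(\tau-\theta)\Pi K\chi+O(d^2)$, and
\[
\eps^2=\int w\,|\tau-\theta|^2|\psi|^2+O(\hbar^{3/2}).
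\]
To leading order, the cross-section of $|\psi|^2$ at $q(t)$ is a Gaussian of unit mass and covariance $\frac\hbar2(\operatorname{Im}\sA)^{-1}$.
The vectors $\delta q_j(t)$ are orthonormal for $\operatorname{Im}\sA$, and $\dd(\tau-\theta)$ takes the values $\eta_t(Y_j)$ on them.
Laplace's method therefore gives
\[
\frac{\eps^2}\hbar\longrightarrow\frac12\int_Jw\sum_j|\eta_t(Y_j)|^2\dd t=\frac12\sum_j\big(\fq(e_j)+\fq(f_j)\big)\le\Lambda+\kappa .
\]
Let $\kappa$ tend to zero sufficiently slowly with $\hbar$.
The resulting family still follows $\gamma$, and has $\limsup\eps^2/\hbar\le\Lambda$.
Part i) gives the reverse inequality. \qed

\subsection{An emergent time with error $O(\hbar)$}

Suppose that the Hamilton--Jacobi equation $\frac12|\nabla S|^2+V=E$ has a real smooth solution near the arc, with $\dd S=p$ on it.
This is so if the arc has no conjugate points in the Jacobi metric $2(E-V)\dd s^2$.
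One can then take $S$ to be the Jacobi length from a point just before the arc.
In particular, it is so for all short arcs.

Let $\tau^{\rm JBB}$ be the integral (\ref{JBB}) along the gradient lines of $S$, measured from a transversal surface.
Extend it smoothly outside a tube about the arc.

\begin{theorem}\label{T:hbar}
If such an $S$ exists and $\Omega$ is non-trapping, there is a family of exact solutions containing $\gamma$ with $\eps(\tau^{\rm JBB},\Psi_\hbar)=O(\hbar)$.
\end{theorem}

\begin{proof}
Solve $2\nabla S\cdot\nabla\alpha+\alpha\triangle S=0$, with $\alpha$ supported in a thin tube of gradient lines and nonzero on the arc.
Then $(\widehat H-E)(\alpha e^{iS/\hbar})=O(\hbar^2)$ in $\Omega$.
Since $|\nabla S|=\sqrt{2(E-V)}$, we have $\nabla S\cdot\nabla\tau^{\rm JBB}=1$ in the tube.
Apply (\ref{resid}) and Lemma \ref{L:solve} with $\theta=\tau^{\rm JBB}$.
The state $\Psi^0$ has zero error, and $\Psi-\Psi^0=O(\hbar)$.
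The measure of the family is $|\alpha|^2\dd\mathrm{vol}$ on the graph of $\dd S$, so the family contains $\gamma$.
\end{proof}

Combining Theorems \ref{T:scale}, \ref{T:limit} and \ref{T:hbar} gives the comparison with \cite{A13}.

\begin{corollary}
In scaled RPM, suppose that $\dd_lG\neq0$ somewhere on $q(J)$.
For Newtonian gravity, this means that the configuration is not always central.
Then every family of solutions containing $\gamma$, and every smoothly convergent family $\tau_\hbar(\rho)$, have $\eps\ge C_0\,\hbar^{1/2}$ for some $C_0>0$ and all small $\hbar$.
This includes the solutions of Theorem \ref{T:hbar}, on which $\tau^{\rm JBB}$ has error $O(\hbar)$.
\end{corollary}

\section{Conclusion}

The accuracy of an emergent time is limited by the failure of its readings at different stages of a history to commute.
The sharp form of this limit is $\eps^2=\hbar\Lambda+o(\hbar)$.

For the scheme of \cite{A13}, this gives both a domain of validity and an improvement.
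About a background whose shape sits at a critical point of $G$, the scale has $\Lambda=0$.
This is the mechanical analogue of perturbing a homogeneous universe.
Once $\dd_lG\neq0$ along the history, the scale has an error of order $\hbar^{1/2}$ that expectation-value corrections cannot remove.
The remedy is to let the timefunction depend on the shape itself.
The real, uncorrected JBB time then reduces the error to $O(\hbar)$.

The three positions of Sec 1.1 correspond to three levels of accuracy.
Any monotonic change can be calibrated to give an error $O(\hbar^{1/2})$.
Beating that order requires JBB time, and generically all change.
In between, the value of $\hbar\Lambda$ decides whether a given set of changes is sufficient for a stated tolerance.

The results have the following limitations.

\smallskip\noindent
a) Timefunctions are assumed to converge smoothly as $\hbar\to0$, and windows are fixed and avoid collisions.

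\smallskip\noindent
b) Scale and shape interact arbitrarily, but the test clock couples to them only through the constraint.

\smallskip\noindent
c) Theorem \ref{T:all} concerns generic perturbations of the potential, and these need not be pairwise.
For the Newtonian potential itself I have treated only timefunctions of the scale.

\smallskip\noindent
d) I have not shown that the order $\hbar$ in Theorem \ref{T:hbar} is optimal.
Nor have I minimized $\Lambda$ over $\tau$ on windows with conjugate points.

\appendix

\section{Semiclassical calculus}

The following standard facts are in \cite[Chs.\ 4, 5, 11, 14, 15]{Zworski}.
On a closed manifold there is a linear quantization $\Op$ of smooth compactly supported symbols, which takes real symbols to self-adjoint operators.
In operator norm,
\begin{gather*}
\Op(a)\Op(b)=\Op(ab)+O(\hbar),\qquad[\Op(a),\Op(b)]=i\hbar\Op(\{a,b\})+O(\hbar^2),\\
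\|\Op(a)\|\le\sup|a|+o(1).
\end{gather*}
The commutator formula is for scalar symbols.
The product rule also holds when one factor is multiplication by a smooth function.
Products of operators with disjoint microsupports are $O(\hbar^\infty)$.

Egorov's theorem states that $\mathcal U(-t)\Op(a)\mathcal U(t)$ is pseudodifferential, with principal symbol $a\circ\Phi_t$ and microsupport in $\Phi_{-t}(\supp a)$.
All these estimates are uniform for bounded $t$ and bounded sets of symbols.

Every $L^2$-bounded family has a subsequence along which $\langle\Psi_\hbar,\Op(a)\Psi_\hbar\rangle\to\int\operatorname{tr}(a\mathsf M)\,\dd\mu$ for all matrix symbols $a$.
Here $\mu$ is a positive measure, $\mathsf M\ge0$ and $\operatorname{tr}\mathsf M=1$.
If $(\widehat H-E+\hbar K)\Psi_\hbar=o(\hbar)$, then $\mu$ is supported in $\{H=E\}$ and is flow-invariant.
The term $\hbar K$ does not affect this, since it commutes with scalar operators.

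\section{Minisuperspace counterpart}

The definition of $\Lambda$ and the proof in Sec \ref{S:lower} do not use positivity of the kinetic metric.
So Theorem \ref{T:limit} i) and ii) hold for Wheeler--DeWitt equations with finitely many degrees of freedom.
I make no claim of attainment in this case.

Theorem \ref{T:scale} also holds for the metric $-\dd\rho^2+\rho^2\dd s^2_{\rm shape}$.
The first equation of (\ref{FG}) becomes $\dot\rho^2=F/\rho^2-2E$, with the corresponding change in (\ref{scaletime}).
This reverses the sign of $\dot\eta$, which leaves the brackets unchanged.

Consider an FLRW universe with reduced Planck mass $M$, volume $a^3$ and a scalar field $\phi$ with potential $U(\phi)$.
In proper time it has this form, with $E=0$ and
\[
\rho^2=\tfrac83M^2a^3,\qquad l=\sqrt{\tfrac38}\,\frac\phi M,\qquad V=a^3U(\phi)+(\text{a function of }a).
\]
Then $\dd_lG=3\rho^3\,\dd_lU/(2M^2)$.
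So every timefunction of the scale factor alone has error at least of order $\hbar^{1/2}$, unless $U'(\phi)=0$ throughout the window.
For a short uniform window and Hubble rate $\mathsf H$, (\ref{short}) becomes
\[
\Lambda=\frac{T^3\,|\dot U|}{144\sqrt{15}\,M^4a^3|\mathsf H|^3}+O(T^4).
\]

\begin{thebibliography}{99}
\small
\bibitem{BB} J.B. Barbour and B. Bertotti, Proc. R. Soc. Lond. A {\bf 382} 295 (1982).
\bibitem{B94} J.B. Barbour, Class. Quantum Grav. {\bf 11} 2853 (1994).
\bibitem{Rovelli} C. Rovelli, \emph{Forget time}, arXiv:0903.3832.
\bibitem{Barbour} J.B. Barbour, \emph{The nature of time}, arXiv:0903.3489.
\bibitem{AWhat} E. Anderson, \emph{Machian time is to be abstracted from what change?}, arXiv:1209.1266.
\bibitem{FileR} E. Anderson, \emph{The Problem of Time and Quantum Cosmology in the Relational Particle Mechanics Arena}, arXiv:1111.1472.
\bibitem{LR} V.G. Lapchinsky and V.A. Rubakov, Acta Phys. Polon. B {\bf 10} 1041 (1979).
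\bibitem{Banks} T. Banks, Nucl. Phys. B {\bf 249} 332 (1985).
\bibitem{HH} J.J. Halliwell and S.W. Hawking, Phys. Rev. D {\bf 31} 1777 (1985).
\bibitem{A13} E. Anderson, \emph{Machian Classical and Semiclassical Emergent Time}, arXiv:1305.4685.
\bibitem{BFV} C. Bertoni, F. Finelli and G. Venturi, \emph{The Born--Oppenheimer approach to the matter--gravity system and unitarity}, gr-qc/9604011.
\bibitem{KW} C. Kiefer and D. Wichmann, \emph{Semiclassical approximation of the Wheeler--DeWitt equation: arbitrary orders and the question of unitarity}, arXiv:1802.01422.
\bibitem{CK} L. Chataignier and M. Kr\"amer, arXiv:2011.06426; L. Chataignier, \emph{Beyond semiclassical time}, arXiv:2205.09147.
\bibitem{BR} J.S. Briggs and J.M. Rost, \emph{Time dependence in quantum mechanics}, quant-ph/9902035.
\bibitem{GR} S. Gemsheim and J.M. Rost, \emph{The emergence of time from quantum interaction with the environment}, arXiv:2309.05159.
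\bibitem{Sz} A. Szepessy, \emph{Stochastic and deterministic molecular dynamics derived from the time-independent Schr\"odinger equation}, arXiv:0812.4338.
\bibitem{BP} R. Brout and R. Parentani, \emph{Time in cosmology}, gr-qc/9705072; R. Parentani, gr-qc/9803045.
\bibitem{RC} G. Rosati and S.L. Cacciatori, \emph{Validity domains for semiclassical time in quantum cosmology}, arXiv:2610.37696.
\bibitem{Yo} Y. Yokokura, \emph{Constraint variance identity and the matter-geometry fluctuation relation}, arXiv:2611.07015.
\bibitem{Peierls} R.E. Peierls, Proc. R. Soc. Lond. A {\bf 214} 143 (1952).
\bibitem{Robertson} H.P. Robertson, Phys. Rev. {\bf 46} 794 (1934).
\bibitem{Melin} A. Melin, Ark. Mat. {\bf 9} 117 (1971).
\bibitem{BVT} V.B. Braginsky, Yu.I. Vorontsov and K.S. Thorne, Science {\bf 209} 547 (1980).
\bibitem{TC} M. Tsang and C.M. Caves, Phys. Rev. X {\bf 2} 031016 (2012).
\bibitem{SW} H. Salecker and E.P. Wigner, Phys. Rev. {\bf 109} 571 (1958).
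\bibitem{CR} A. Casher and B. Reznik, \emph{Back-reaction of clocks and limitations on observability in closed systems}, quant-ph/9909010.
\bibitem{Williamson} J. Williamson, Amer. J. Math. {\bf 58} 141 (1936).
\bibitem{BKM} J.B. Barbour, T. Koslowski and F. Mercati, Phys. Rev. Lett. {\bf 113} 181101 (2014).
\bibitem{Burq} N. Burq, Int. Math. Res. Not. {\bf 2002} 221 (2002).
\bibitem{Ralston} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, MAA Stud. Math. {\bf 23} 206 (1982).
\bibitem{LRRT} H. Liu, J. Ralston, O. Runborg and N.M. Tanushev, \emph{Gaussian beam methods for the Helmholtz equation}, arXiv:1304.1291.
\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis} (American Mathematical Society, Providence, 2012).
\end{thebibliography}

\end{document}
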